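# A Capacity Theorem for Diffusion Models: Minimax Risk for Arbitrary Forward Dynamics under Distribution Shift

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimax theory for diffusion models has been developed one forward process at a time. We give a single formula that covers all of them. Let $\imath$ be the information density between a clean data point and its noisy version at the stopping time. Define the *sample capacity* $\mathsf C_n=\sup\mathbb E\log\frac{n+e^{\imath}}{n+1}$, where the supremum runs over data laws on a given set. For every forward process, every support set and every sample size $n$, the minimax KL risk of generation lies between $\mathsf C_n/8$ and $2\mathsf C_n$. The minimax integrated score risk equals this risk up to the initialization error. We then determine the minimax risk under a Wasserstein shift of any order and radius, again up to absolute constants. It is the sample capacity of the *shifted* laws plus the risk that remains when the reference law is known. The natural guess, no-shift risk plus shift cost, is false in high dimension. A third theorem treats unknown supports, including subspaces, sparse sets and algebraic sets. As consequences, we obtain a sharp learning threshold for every tokenwise discrete diffusion and closed-form rates for masked diffusion.

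## 1 Introduction

A diffusion model corrupts data with a Markov process and learns to reverse the corruption. The forward process is a design choice. It may add Gaussian noise (Song et al., 2021), move on a manifold (De Bortoli et al., 2022), or mask and resample tokens (Austin et al., 2021; Lou et al., 2024). The reverse process is usually stopped at a time $t_0>0$, so its target is a noisy version of the data law.

Luo, Chada, Zhang and Yu (2026) study how well this target can be learned when the deployment law lies within Wasserstein distance $\varepsilon$ of the training law. For the Ornstein–Uhlenbeck (OU) process in fixed dimension $d$, they obtain the minimax KL rate $n^{-1}\tau_0^{-d/2}+\varepsilon^2/\tau_0$, where $\tau_0=e^{t_0}-1$. Their result holds for small $t_0$, large $n$ and small $\varepsilon$, with constants that depend on the dimension and the support radius. They leave general dynamics and nonlinear supports open. We address the question behind both problems:

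> *Which property of the forward process and of the data geometry determines the minimax risk of a diffusion model, with and without distribution shift?*

The answer is an $n$-sample version of Shannon capacity. All constants in our three theorems are absolute: they do not depend on the dynamics, the dimension, the support or the stopping time.

- **A capacity theorem.** The minimax KL risk is within constant factors of $\mathsf C_n$, and the ratio tends to one when $\mathsf C_n$ is large (Theorem 3.1). The upper bound is attained by maximizing a concave function.
- **The cost of shift.** We characterize the robust risk for every Wasserstein ball on every Polish space (Theorem 4.1). Sampling error and shift interact, even for Gaussian noise (Proposition 4.2).
- **Unknown supports.** For supports defined by a rank constraint, we identify the additional cost of not knowing the support (Theorem 5.1).
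- **Score estimation and discrete diffusion.** The same quantities govern the integrated score loss (Proposition 6.1). A tokenwise diffusion on $d$ tokens, with capacity $C$ per token, needs $e^{dC+o(d)}$ samples (Corollary 6.2). For masking we obtain explicit rates (Corollary 6.3).

The proofs are in the appendices.

**Additional Related Work.** For Gaussian noise, minimax rates are known under smoothness and manifold assumptions (Oko et al., 2023; Dou et al., 2024; Azangulov et al., 2024). Those results concern different model classes from ours, since we assume no smoothness. For masked and uniform diffusion, Cho and Wu (2026) obtain nearly matching bounds of the order of the number of states divided by $n$. Blunda et al. (2026) and Yoon and Chakraborty (2026) treat sparse laws, with KL error measured against the clean law. Their rate is that of discrete distribution estimation (Mourtada, 2026). For general kernels, Luo et al. (2026) prove an add-one upper bound in terms of an envelope of the transition densities. We show that this bound can overstate the sample size by a factor exponential in the dimension. We know of no earlier matching bounds for a general forward process.

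Several ingredients have earlier sources.

- With no data, the minimax KL risk equals Shannon capacity. Lemma A.2 is the argument of Kemperman (1974) for that theorem.
- The quantity $\mathbb E\log(1+e^{\imath}/n)$ is a known upper bound for soft covering (Hayashi, 2006; Hou and Kramer, 2013). That problem concerns the divergence of the smoothed empirical law *from* the truth. We need the opposite direction, in which the empirical law may have infinite risk.
- Goldfeld et al. (2020) relate the $1/n$ rate of Gaussian-smoothed empirical measures to $\chi^2$-information.
- Adding a virtual observation, as our estimator does, is the idea behind the sample minmax predictor of Mourtada and Gaïffas (2022).
- For the empirical score, a transition at $\log n\approx$ mutual information appears in Biroli et al. (2024) and is used by Xun and Price (2026).

**Notation.** We identify dominated measures with their densities. We write $\mathcal P(S)$ for the probability measures on $S$, and $H^2(P,Q)=\int(\sqrt P-\sqrt Q)^2\le \mathrm{KL}(P\|Q)$. The symbols $\lesssim$ and $\asymp$ hide absolute constants. Risks and capacities may be infinite.

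## 2 Setting and Problem Formulation

### 2.1 Forward Dynamics

Let $(\mathcal X,\rho)$ be a complete separable metric space, and let $S\subseteq\mathcal X$ be a nonempty Borel set. Let $K_x$ be the law at time $t_0$ of the forward process started from $x$. We assume only that these laws have jointly Borel densities $k_x(y)$ with respect to a $\sigma$-finite measure on a standard Borel space. A data law $q$ has noisy marginal $qK=\int k_x\,q(\mathrm dx)$.

For $X\sim q$ and $Y\sim K_X$, the information density is
$$\imath(X;Y)=\log\frac{k_X(Y)}{qK(Y)}.$$
Its mean is the mutual information $I(X;Y)$.

### 2.2 Wasserstein Shifts

Fix $s\ge1$ and $\varepsilon\ge0$, and let $\mathcal Q_\varepsilon(p)=\{q:\mathsf W_s(p,q)\le\varepsilon\}$. Let $\Gamma_\varepsilon$ be the convex set of laws $\gamma$ of pairs $Z=(X,X')\in S\times\mathcal X$ such that $\mathbb E\rho(X,X')^s\le\varepsilon^s$. Thus $p\in\mathcal P(S)$ and $q\in\mathcal Q_\varepsilon(p)$ exactly when $p$ and $q$ are the marginals of some $\gamma\in\Gamma_\varepsilon$. The normalized cost of a pair is $\kappa=\rho(X,X')^s/\varepsilon^s$, with $\kappa=0$ if $\varepsilon=0$.

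### 2.3 Minimax Risks

An estimator $\hat Q$ is a possibly randomized, universally measurable function of $n\ge1$ i.i.d. samples $X_1,\dots,X_n$ from $p$. Its values are probability measures. Define
$$\mathsf K_{n,\varepsilon}=\inf_{\hat Q}\sup_{p\in\mathcal P(S)}\sup_{q\in\mathcal Q_\varepsilon(p)}\mathbb E\,\mathrm{KL}(qK\|\hat Q),\qquad \mathsf K_n=\mathsf K_{n,0}.$$
The risk when the reference law is known is
$$\mathsf S_\varepsilon=\sup_{p\in\mathcal P(S)}\inf_Q\sup_{q\in\mathcal Q_\varepsilon(p)}\mathrm{KL}(qK\|Q).$$

## 3 The Statistical Cost of an Arbitrary Forward Process

Define the **sample capacity** of $S$ by
$$\mathsf C_n=\mathsf C_n(S)=\sup_{p\in\mathcal P(S)}\Psi_n(p),\qquad \Psi_n(p)=\mathbb E\log\frac{n+e^{\imath(X;Y)}}{n+1}.$$
At $n=0$ this expression is Shannon capacity. For the identity kernel on $N$ points it equals $\log\frac{n+N}{n+1}$, the classical risk bound for Laplace's rule.

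### 3.1 The Anchored Capacity Estimator

For a probability density $r$, called the anchor, define the concave function
$$F_r(\nu)=\mathbb E_{X\sim\nu}\int k_X\log\frac{k_X+nr}{(n+1)\,\nu K},\qquad \nu\in\mathcal P(S).$$
Take as anchor the smoothed empirical law $A=\frac1n\sum_ik_{X_i}$. The estimator is $\hat Q=\hat\nu K$, where $\hat\nu$ maximizes $F_A$. If the maximum is not attained, $\hat Q$ is the limit along a maximizing sequence, which exists by Lemma A.2. The estimator has no tuning parameter. For the identity kernel it is Laplace's rule.

### 3.2 Minimax Optimality

**Theorem 3.1.** *For every kernel $K$, every set $S$ and every $n\ge1$,*
$$\tfrac18\,\mathsf C_n\le\mathsf K_n\le2\,\mathsf C_n .$$
*If $\mathsf C_n<\infty$, then also*
$$\mathsf C_n-\log(1+\mathsf C_n)-2\le\mathsf K_n\le\mathsf C_n+\log2 .$$
*The anchored capacity estimator attains both upper bounds.*

Uniformly consistent learning is therefore possible if and only if $\mathsf C_n\to0$. Moreover, $(n+1)\mathsf C_n$ converges to the $\chi^2$-capacity $\sup_p\mathbb E e^{\imath}-1$. The upper bound follows from $\log u\le u-1$, and the lower bound from Fatou's lemma applied to (A.1). So the rate is $O(1/n)$ if and only if the $\chi^2$-capacity is finite.

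**Relation to envelope bounds.** Suppose that all $k_x$, $x\in S$, lie below one function of integral $M$. Then $\mathbb Ee^{\imath}\le M$, and Jensen's inequality gives $\mathsf C_n\le\log\frac{n+M}{n+1}$. This is the bound of Luo et al. (2026). It has the right order when, for some $p$, the variable $e^{\imath}$ is comparable to $M$ with constant probability and $M$ is large. That is the typical situation for heat kernels in fixed dimension. In high dimension $\imath$ can concentrate far below $\log M$, as Section 6.2 shows.

## 4 The Cost of Distribution Shift

### 4.1 The Robust Minimax Risk

For $\gamma\in\Gamma_\varepsilon$, draw $(X,X')\sim\gamma$ and $Y\sim K_{X'}$. Put $m=\max\{n,\kappa\}$, and define the **shifted sample capacity**
$$\mathsf C_{n,\varepsilon}=\sup_{\gamma\in\Gamma_\varepsilon}\Psi_n(\gamma),\qquad\Psi_n(\gamma)=\mathbb E\log\frac{m+e^{\imath(X';Y)}}{m+1}.$$
For $\varepsilon=0$ this is $\mathsf C_n$. The random index $m$ reflects the transport budget: a move of cost $\kappa>n$ can carry mass at most $1/\kappa$.

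**Theorem 4.1.** *For every $K$, $S$, $\rho$, $s\ge1$, $\varepsilon\ge0$ and $n\ge1$,*
$$\mathsf K_{n,\varepsilon}\asymp\mathsf C_{n,\varepsilon}+\mathsf S_\varepsilon .$$

The estimator has two steps. The anchor $r$ is a KL center of the family $\{qK\}$, where $q$ ranges over the Wasserstein ball around the empirical law. We then maximize over $\Gamma_\varepsilon$ the function
$$F_r(\gamma)=\mathbb E_\gamma\int k_{X'}\log\frac{k_{X'}+mr}{(m+1)P_\gamma},\qquad P_\gamma=\mathbb E_\gamma k_{X'},\tag{4.1}$$
and output the corresponding $P_\gamma$.

The term $\mathsf S_\varepsilon$ does not involve $n$. By convexity, it is at most $\sup_{\gamma\in\Gamma_\varepsilon}\mathbb E\,\mathrm{KL}(K_{X'}\|K_X)$. For the OU process with $s=2$, this bound equals $\varepsilon^2/(2\tau_0)$.

The estimator uses $\varepsilon$, and this cannot be avoided in general. For the identity kernel on $\{0,1\}$ with $S=\{0\}$, any estimator with zero risk at $\varepsilon=0$ has infinite risk at every $\varepsilon>0$.

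### 4.2 When the Two Costs Add

If $S=\mathcal X$, then $\mathsf C_{n,\varepsilon}=\mathsf C_n$ by Lemma A.1(ii). Hence $\mathsf K_{n,\varepsilon}\asymp\mathsf K_n+\mathsf S_\varepsilon$ for every forward process. For smaller supports, a shift can make the data more informative and so harder to learn.

**Proposition 4.2.** *Let $K_x=\mathcal N(x,I_d)$, let $S$ be the centered Euclidean ball of radius $D$, and take $s=2$ and $n=\lceil e^{D^2/2}\rceil$. For every $\varepsilon>0$ and all sufficiently large $d$,*
$$\mathsf K_n\le D+4,\qquad\mathsf S_\varepsilon\le\varepsilon^2/2,\qquad\mathsf K_{n,\varepsilon}\gtrsim D\varepsilon-2.$$

With $\varepsilon=\sqrt D$ and $D$ large, the robust risk exceeds $\mathsf K_n+\mathsf S_\varepsilon$ by a factor of order at least $\sqrt D$. The additive decomposition of Luo et al. (2026) therefore has no dimension-free version in terms of these two risks.

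## 5 Adaptation to Unknown Supports

Let $\Phi$ be a Borel map from $S$ to a separable Hilbert space. Let $\mathcal S_k$ be the family of nonempty sets $\Phi^{-1}(E)$, where $E$ is a subspace of dimension at most $k$. There are three main examples.

- The identity map gives unknown linear subspaces.
- For countable $S$, the map sending each point to its own basis vector gives unknown sets of at most $k$ points.
- A vector of monomials gives unknown algebraic sets.

Let $\mathsf K_n^{(k)}$ be the minimax KL risk, without shift, over laws supported on some member of $\mathcal S_k$. With $w=k/(2n)$, define the cost of unseen mass by
$$\mathsf U_{n,k}=\sup_{x\in S,\ \nu\in\mathcal P(S)}\Psi_n\big((1-w)\delta_x+w\nu\big).$$

**Theorem 5.1.** *For every $K$, $S$, $\Phi$ and $2\le k\le n$,*
$$\mathsf K_n^{(k)}+\frac1n\asymp\sup_{S'\in\mathcal S_k}\mathsf C_n(S')+\mathsf U_{n,k}+\frac1n .$$

The first term on the right is the cost if the support were known. The second does not depend on $\Phi$, so the price of not knowing the support is the same for all three examples. The estimator maximizes $F_A$ with a linear penalty on mass outside the span of the observed features. Luo et al. (2026) also use the empirical span, for OU noise and linear subspaces.

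## 6 From Generation to Score Estimation

### 6.1 The Integrated Score Risk

Let the forward process be Markov, with paths in a standard Borel space. Write $q_t$ for its marginals when started from $q$. Write $\mathbb P_Q$ for its path law on $[t_0,T]$ when started at time $t_0$ from $Q$.

A *reverse model* $\mathbb B$ assigns to each terminal state a law on paths ending at that state. Let $\nu\otimes\mathbb B$ be the path law obtained by drawing the terminal state from $\nu$. Define
$$\mathcal L_q(\mathbb B)=\mathrm{KL}\big(\mathbb P_{q_{t_0}}\,\|\,q_T\otimes\mathbb B\big).$$
For the OU process and a score field $\hat s$ to which Girsanov's theorem applies, this loss is $\frac12\int_{t_0}^T\mathbb E_{q_t}\|\hat s-\nabla\log q_t\|^2\,\mathrm dt$. For jump processes it is the integrated score-entropy loss (Benton et al., 2024; Lou et al., 2024). Let $\mathsf R_{n,\varepsilon}(t_0,T)$ be its minimax value, and let $\mathsf K_{n,\varepsilon}(t)$ be the KL risk at stopping time $t$.

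**Proposition 6.1.** *We have*
$$\mathsf R_{n,\varepsilon}(t_0,T)\le\mathsf K_{n,\varepsilon}(t_0)\le\mathsf R_{n,\varepsilon}(t_0,T)+\mathsf K_{n,\varepsilon}(T).$$
*The same holds for the classes of Section 5. The first inequality is attained by the exact time reversal of the forward process started from $\hat Q$.*

Our three theorems therefore characterize the score risk whenever $\mathsf K_{n,\varepsilon}(T)\le\frac12\mathsf K_{n,\varepsilon}(t_0)<\infty$. If the forward process has forgotten its starting point by time $T$, as in complete masking, the two risks are equal.

### 6.2 Discrete Diffusion

Let $S=\mathcal X=[V]^d$ with $V\ge2$.

**Corollary 6.2.** *Suppose that the tokens are corrupted independently by a fixed finite channel of Shannon capacity $C$. Then, uniformly in $n$,*
$$\mathsf K_n=(dC-\log n)_++O(\sqrt d).$$
*For each $\delta>0$ there is $c>0$ such that $\mathsf K_n\le c^{-1}e^{-cd}$ whenever $\log n\ge d(C+\delta)$. The constants here depend on the token channel.*

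**Corollary 6.3.** *Suppose that each token is kept with probability $\alpha$ and masked otherwise, and let $J\sim\mathrm{Bin}(d,\alpha)$. For all $n,d,V,\alpha$,*
$$\mathsf C_n=\mathbb E\log\frac{n+V^J}{n+1}.$$
*For Hamming distance, $s=1$ and $1\le\varepsilon\le d$,*
$$\mathsf K_{n,\varepsilon}\asymp\mathbb E\log\frac{n+V^J}{n+1}+\alpha\varepsilon\log\frac{eVd}{\varepsilon}.$$
*For laws with at most $k$ atoms at unknown locations, with $2\le k\le n$,*
$$\mathsf K_n^{(k)}+\frac1n\asymp\frac kn\,\mathbb E\log\Big(1+\frac{V^J}{k}\Big).$$

The learning threshold for masked diffusion is thus $V^{\alpha d}$, up to a factor $e^{o(d)}$. For $0<\alpha<1$, this is exponentially smaller than both the number of states and the envelope mass $M=(1-\alpha+\alpha V)^d$. At $\alpha=1$ and $k\le V^d$, the last formula reduces to the sparse rate $\frac kn\log(eV^d/k)$ in Blunda et al. (2026).

## 7 Discussion

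Up to absolute constants, the statistical difficulty of a diffusion model is determined by the information density of its forward process. Distribution shift adds the risk of a known-reference problem, and it also enlarges the class of laws whose sample capacity matters.

The results have limits. They concern classes defined by support and transport constraints, so they do not capture gains from smoothness. The estimators solve concave problems over measures, and we make no claim about running time or neural training. Theorem 5.1 has an additive $1/n$ slack and does not include shift. Finally, evaluating the sample capacity of a particular kernel can itself be difficult.

## Appendix A. Proofs for the Statistical Upper Bound

Given $\gamma$, write $B=k_{X'}$, $P=P_\gamma$, and $L=B/P$ on $\{P>0\}$. At each point of this set, $\mathbb E_\gamma L=1$. When $\varepsilon=0$, we identify $\gamma$ with $p$, and $m=n$. Define
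$$h(t)=(1+t)\log(1+t)-t,\qquad\omega(t)=h(|t|),$$
$$f_m(L)=L\log\frac{L+m}{m+1}-\frac{L-1}{m+1},\qquad j_m(L)=\frac{(L-1)^2}{L+m}.$$
Since $\int P(L-1)=0$ almost surely,
$$\Psi_n(\gamma)=\mathbb E_\gamma\int Pf_m(L).\tag{A.1}$$

### A.1 Two Preliminary Lemmas

**Lemma A.1.**

1. *(i) $\omega(at)\le a^2\omega(t)$ for $a\ge1$, and $\omega(t+u)\le2\omega(t)+2\omega(u)$. On $[-1,\infty)$ we have $\omega\le h\le3\omega$.*
2. *(ii) $f_m\ge0$, and $f_m$ decreases in $m$. For $0\le m'\le m$ we have $f_{m'}\le6\frac{m+1}{m'+1}f_m$.*
3. *(iii) For $m\ge1$, $\frac{m^2}{(m+1)^2}j_m(L)\le f_m(L)\le8m\,h\big(\frac{L-1}{2m}\big)$.*

*Proof.* The first two claims of (i) follow from $\omega''(t)=1/(1+|t|)$ and convexity. On $(0,1]$, the ratio $h(-t)/t^2$ increases and $h(t)/t^2$ decreases, both from $1/2$. Since $h(-1)<3h(1)$, the last claim of (i) follows.

The functions of $L$ in (ii) and (iii) vanish at $L=1$ together with their first derivatives. It therefore suffices to compare second derivatives. The function $f_m''=\frac{L+2m}{(L+m)^2}$ decreases in $m$ and lies between $\frac1{L+m}$ and $\frac2{L+m}$. Hence
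$$(m+1)h\Big(\frac{L-1}{m+1}\Big)\le f_m(L)\le2(m+1)h\Big(\frac{L-1}{m+1}\Big).$$
Together with (i), this proves (ii). The three second derivatives in (iii) satisfy $\frac{2m^2}{(L+m)^3}\le f_m''\le\frac4{L+2m-1}$. ∎

**Lemma A.2.** *Let $\Gamma$ be a convex set of laws of $Z$. Suppose that $F(\gamma)=I_\gamma(X';Y)-\mathbb E_\gamma b(Z)$, with both terms finite on $\Gamma$, and that $F^*=\sup_\Gamma F<\infty$. If $F(\gamma_j)\ge F^*-j^{-2}$, then $P_{\gamma_j}$ converges in $L^1$ to a density $Q$, and*
$$\mathrm{KL}(P_\gamma\|Q)\le F^*-F(\gamma)\qquad\text{for all }\gamma\in\Gamma.$$

*Proof.* Let $\gamma_\theta=(1-\theta)\gamma'+\theta\gamma$, with output law $P_\theta$. Then
$$F^*\ge F(\gamma_\theta)=(1-\theta)\big[F(\gamma')+\mathrm{KL}(P_{\gamma'}\|P_\theta)\big]+\theta\big[F(\gamma)+\mathrm{KL}(P_\gamma\|P_\theta)\big].$$
Take $\theta=1/2$ and two terms of the sequence. Pinsker's inequality shows that $(P_{\gamma_j})$ is Cauchy in $L^1$.

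Next take $\gamma'=\gamma_j$ and $\theta=1/j$. This gives $F(\gamma)+\mathrm{KL}(P_\gamma\|P_\theta)\le F^*+1/j$. Since $P_\theta\to Q$, lower semicontinuity of KL completes the proof. ∎

The function (4.1) has this form, with $b=\int B\log\frac{(m+1)B}{B+mr}\in[0,\log(m+1)]$. Indeed, $\mathbb Em\le n+1$ and $I\le\Psi_n+\log(n+2)$, so both terms are finite when $\Psi_n$ is.

Our objectives are jointly Borel in the data and $\gamma$. For each tolerance, such an objective has a universally measurable near-maximizer (Bertsekas and Shreve, 1978, Proposition 7.50). The limit $Q$ is therefore a valid estimator.

### A.2 Upper Bounds in Theorem 3.1

**Lemma A.3.** *Let $p$ satisfy $\Psi_n(p)<\infty$. For every density $r$,*
$$F_r(p)\le\Psi_n(p)+\min\{\Psi_n(p),\log2\}.$$
*If $A$ is computed from $n$ samples of $p$, then $\mathbb EF_A(p)\ge0$.*

*Proof.* Set $a=\mathbb E\frac{nL}{L+n}$ on $\{P>0\}$, and $a=0$ elsewhere. By Jensen's inequality,
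$$F_r(p)-\Psi_n(p)=\mathbb E\int B\log\frac{B+nr}{B+nP}\le\log\Big(1+\int a\,(r-P)\Big).$$
We use the identity
$$\frac{nL}{L+n}=\frac n{n+1}+\frac{n^2}{(n+1)^2}\big[(L-1)-j_n(L)\big].$$
It gives $a=\frac n{n+1}-\frac{n^2}{(n+1)^2}\mathbb Ej_n(L)$ on $\{P>0\}$. In particular, $\int ar\le\frac n{n+1}<1$. By Lemma A.1(iii) and (A.1), we also have $\int aP\ge\frac n{n+1}-\Psi_n(p)$. Thus $\int a(r-P)\le\min\{\Psi_n(p),1\}$, which proves the first claim.

For the second claim, let $X_0$ be a fresh sample and put $A^+=\frac1{n+1}\sum_{i=0}^nk_{X_i}$. By exchangeability,
$$\mathbb EF_A(p)=\mathbb E\int k_{X_0}\log\frac{A^+}P=\mathbb E\,\mathrm{KL}(A^+\|P)\ge0.\qquad∎$$

Assume $\mathsf C_n<\infty$. Lemmas A.2 and A.3 give
$$\mathbb E\,\mathrm{KL}(pK\|\hat Q)\le\mathbb E\big[\sup F_A-F_A(p)\big]\le\mathsf C_n+\min\{\mathsf C_n,\log2\}.$$
This proves both upper bounds. ∎

## Appendix B. Proofs for the Statistical Lower Bound

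**Lemma B.1.** *Let $Z_1,\dots,Z_N$ be i.i.d., and consider the random coupling*
$$\tilde\gamma=(1-N\theta)\gamma_0+\theta\sum_{j=1}^N\nu_{Z_j},$$
*where $\gamma_0$ and the $\nu_z$ are fixed laws of pairs and $0<\theta\le1/N$. Let $Y\sim P_{\tilde\gamma}$. Given $n$ samples from $\tilde\gamma$, every estimator satisfies*
$$\mathbb E\,\mathrm{KL}(P_{\tilde\gamma}\|\hat Q)\ge N(1-\theta)^n\,I(Z_1;Y)\ge N(1-n\theta)\,I(Z_1;Y).$$

*Proof.* Generate each sample by first picking a mixture component. Let $U$ be the set of indices $j$ that are never picked. The picks are independent of $(Z_j)$, and $\mathbb E|U|=N(1-\theta)^n$.

Reveal the picks and $Z_{U^c}$ to the estimator. Given these, the samples are independent of $Z_U$. For each value of $U$, the Bayes risk is then $I(Z_U;Y\mid Z_{U^c})$. By the chain rule and the independence of the $Z_j$, this is at least $\sum_{j\in U}I(Z_j;Y)$. ∎

**Lower bounds in Theorem 3.1.** Fix $p\in\mathcal P(S)$, and let the data law be the empirical measure of $N$ draws from $p$. Given $Z_1$, the output has density $P\big(1+\frac{L-1}N\big)$. Lemma B.1 with $\theta=1/N$ gives
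$$\mathsf K_n\ge(N-n)\,\mathbb E\int P\,h\Big(\frac{L-1}N\Big).\tag{B.1}$$
With $N=2n$, Lemma A.1(iii) yields $\mathsf K_n\ge\Psi_n(p)/8$.

For the additive bound, take $N=\ell(n+1)$ with an integer $\ell\ge1$. We have $\frac{L+N-1}N\ge\frac{L+n}{\ell(n+1)}$ and $(N-1)\log(1-1/N)\ge-1$. Therefore
$$N\,\mathbb E\int P\,h\Big(\frac{L-1}N\Big)=\mathbb E\int P\,(L+N-1)\log\frac{L+N-1}N\ge\Psi_n(p)-\log\ell-1.$$
By (B.1), $\mathsf K_n\ge(1-1/\ell)(\Psi_n(p)-\log\ell-1)$. Choosing $\ell=\lfloor\Psi_n(p)\rfloor+1$ gives
$$\mathsf K_n\ge\Psi_n(p)-\log(1+\Psi_n(p))-2.$$
Now take the supremum over $p$. ∎

## Appendix C. Proofs for Distribution Shift

The case $\varepsilon=0$ of Theorem 4.1 is Theorem 3.1, so assume $\varepsilon>0$.

### C.1 Extrapolation beyond the Ball

**Lemma C.1.** *Let $p,q$ have a coupling with mean normalized cost at most $c$, where $c\ge1$. Then $q_c=p+(q-p)/c$ lies in $\mathcal Q_\varepsilon(p)$, and for every $Q$,*
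$$\mathrm{KL}(qK\|Q)\le6c^2\big[\mathrm{KL}(q_cK\|Q)+\mathrm{KL}(pK\|Q)\big].$$

*Proof.* Mixing the coupling with the diagonal coupling shows that $q_c\in\mathcal Q_\varepsilon(p)$. We may assume that the right side is finite, so that all three output laws are absolutely continuous with respect to $Q$. Write
$$qK-Q=c\,(q_cK-Q)-(c-1)(pK-Q).$$
Now use $\mathrm{KL}(P\|Q)=\int h(\mathrm dP/\mathrm dQ-1)\,\mathrm dQ$ and Lemma A.1(i). ∎

### C.2 Lower Bound in Theorem 4.1

For fixed $p$, replace an estimator by its mean. Convexity of KL gives $\mathsf K_{n,\varepsilon}\ge\mathsf S_\varepsilon$.

Now fix $\gamma\in\Gamma_\varepsilon$ and put $\bar m=\mathbb E_\gamma m\le n+1$. Draw $Z_1,\dots,Z_{2n}$ independently from the law $m(z)\gamma(\mathrm dz)/\bar m$, and set
$$\nu_z=\frac n{m(z)}\delta_z+\Big(1-\frac n{m(z)}\Big)\gamma,\qquad\tilde\gamma=\frac1{2n}\sum_{j=1}^{2n}\nu_{Z_j}.$$
Then $\mathbb E\nu_{Z_1}=\gamma$. Given $Z_1$, the output has density $P\big(1+\frac{L-1}{2m}\big)$. By Lemmas B.1 and A.1(iii), every estimator has Bayes risk at least
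$$\frac n{\bar m}\,\mathbb E_\gamma\int P\,m\,h\Big(\frac{L-1}{2m}\Big)\ge\frac{\Psi_n(\gamma)}{16}.$$

The coupling $\tilde\gamma$ may violate the transport budget, which we handle with Lemma C.1. The normalized cost of each $\nu_{Z_j}$ is at most $n+1$ and has mean at most $1$. The normalized cost $\tilde c$ of $\tilde\gamma$ therefore satisfies $\mathbb E\tilde c^2\le1+\frac{n+1}{2n}\le2$.

Consider an estimator with worst-case risk $R$ over $\Gamma_\varepsilon$. The three targets in Lemma C.1 share the same reference law, and hence the same data distribution. So the risk at $\tilde\gamma$ is at most $12R\max\{1,\tilde c\}^2$. Averaging over the prior gives $\Psi_n(\gamma)/16\le36R$. Thus $\mathsf K_{n,\varepsilon}\ge\mathsf C_{n,\varepsilon}/576$. ∎

### C.3 The Effect of the Anchor

Fix $\gamma\in\Gamma_\varepsilon$ with $\Psi_n(\gamma)<\infty$, and fix a density $r$. Put $\lambda=\mathbb E_\gamma\frac m{m+1}\in[\frac12,1]$, and define pointwise
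$$G=\mathbb E_\gamma\Big[B\log\frac{B+mP}{B+mr}\Big]+\lambda(r-P),\qquad\chi=\mathbb E_\gamma j_m(L),$$
with $\chi=0$ on $\{P=0\}$. By the definition of $F_r$ and Lemma A.1(iii),
$$F_r(\gamma)=\Psi_n(\gamma)-\int G,\qquad\int P\chi\le4\Psi_n(\gamma).\tag{C.1}$$

**Lemma C.2.** *We have $G\ge-50P\chi$ everywhere. Where $r\ge P/4$, we have $G\lesssim P\chi+(\sqrt r-\sqrt P)^2$.*

*Proof.* Where $P=0$ we have $G=\lambda r$, and both claims hold. Elsewhere $G=-P\,g(r/P)$, where
$$g(t)=\mathbb E\Big[L\log\frac{L+mt}{L+m}\Big]-\lambda(t-1).$$
The function $g$ is concave and $g(1)=0$. Its slope $\xi=g'(1)=\mathbb E\frac{mL}{L+m}-\lambda$ satisfies $|\xi|\le1$. Using $\mathbb E(L-1)=0$, we can rewrite it as
$$\xi=-\mathbb E\Big[(L-1)\frac{(m+1)L+m}{(m+1)(L+m)}\Big].$$
The fraction lies in $[0,\frac{L+1}{L+m}]$. Cauchy–Schwarz therefore gives $\xi^2\le\chi\,\mathbb E\frac{(L+1)^2}{L+m}\le2\chi$.

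Since $g'(t)\le\frac1t-\frac12$, the maximum of $g$ is attained on $[0,2]$. If $\chi>1/6$, then $g\le|\xi|\le6\chi$. Suppose instead that $\chi\le1/6$. On $\{L>3m\}$ we have $j_m(L)\ge L/3$, so $\mathbb E[L\mathbf 1\{L\le3m\}]\ge1/2$. For $0<t\le2$, it follows that
$$-g''(t)=\mathbb E\frac{m^2L}{(L+mt)^2}\ge\frac1{50}.$$
Hence $g\le25\xi^2\le50\chi$. This proves the first claim.

For the second claim, $-g''(t)\le t^{-2}$ gives
$$-g(t)\le|\xi||t-1|+(t-1-\log t).$$
The first term is at most $\xi^2+2(\sqrt t-1)^2$. For $t\ge1/4$, the second is at most a constant times $(\sqrt t-1)^2$. ∎

It remains to control the region $r<P/4$. Let $Z_i=(X_i,X_i')$, $i\le n$, be i.i.d. from $\gamma$. Only the $X_i$ are observed.

Cancel the expensive moves by setting $\tilde X_i=X_i'$ if $\kappa(Z_i)\le n$, and $\tilde X_i=X_i$ otherwise. Write $\tilde B_i=k_{\tilde X_i}$ and $\tilde A=\frac1n\sum_i\tilde B_i$. For $n\ge2$, split the indices into two blocks, each of size at least $n/3$. Let $\tilde A_1$ be the average of $\tilde B_i$ over the first block. For $n=1$, put $\tilde A_1=\tilde A$.

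**Lemma C.3.** *For every random density $r$ that is a function of $Z_1,\dots,Z_n$,*
$$\mathbb E\int G\lesssim\Psi_n(\gamma)+\mathbb E\,\mathrm{KL}(\tilde A\|r)+\mathbb EH^2(\tilde A,P)+\mathbb EH^2(\tilde A_1,P).$$

*Proof.* Let $d(u,v)=u\log(u/v)-u+v\ge(\sqrt u-\sqrt v)^2$. Work at a fixed point $y$ at which $r<P/4$. There $P\le4(\sqrt P-\sqrt r)^2$, and
$$G\le\int_r^P\frac{M(a)}a\,\mathrm da,\qquad M(a)=\mathbb E_\gamma\frac{maB}{B+ma}\le P.$$
Pairs with $\kappa>n$ contribute at most $a\,\mathbb E\kappa\le a$ to $M(a)$. Hence
$$M(a)\le a+\tilde M(a),\qquad\tilde M(a)=\mathbb E\frac{na\tilde B_1}{\tilde B_1+na}.$$
If $n=1$, then $\tilde M(a)\le a$, and so $G\le2P$.

Suppose $n\ge2$. Let $W(a)$ be the average of $\frac{na\tilde B_i}{\tilde B_i+na}$ over the second block. Then $W(a)\le3\tilde A$ and $\mathbb EW(a)=\tilde M(a)$. Each summand lies in $[0,na]$, so $\operatorname{Var}W(a)\le3a\tilde M(a)$. Define
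$$\mathcal E=\int_0^P\frac{(\tilde M(a)-2W(a))_+}a\,\mathrm da .$$
Since $(\tilde M-2W)_+\le(\tilde M-W)^2/\tilde M$, we get $\mathbb E\mathcal E\le3P$.

We distinguish two cases.

- If $\tilde A\ge P/6$, then $G\le P\log(P/r)\le6\tilde A\log(P/r)$.
- If $\tilde A<P/6$, then $\tilde A_1<P/2$ and $G\le P+6\tilde A\log(P/r)+\mathcal E$.

In both cases,
$$\tilde A\log\frac Pr=\tilde A\log\frac{\tilde A}r+\tilde A\log\frac P{\tilde A}\le d(\tilde A,r)+P.$$
Combine these bounds with Lemma C.2 and with $(\sqrt P-\sqrt r)^2\le2(\sqrt P-\sqrt{\tilde A})^2+2d(\tilde A,r)$. At every point $y$, we obtain
$$G\lesssim P\chi+d(\tilde A,r)+(\sqrt{\tilde A}-\sqrt P)^2+\mathcal E\,\mathbf 1\{\tilde A_1<P/2\},$$
where the last term is absent if $n=1$. The two blocks are independent, so
$$\mathbb E\big[\mathcal E\,\mathbf 1\{\tilde A_1<P/2\}\big]\le3P\,\mathbb P(\tilde A_1<P/2)\le36\,\mathbb E\big(\sqrt{\tilde A_1}-\sqrt P\big)^2.$$
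Integrate over $y$ and use (C.1). ∎

### C.4 Upper Bound in Theorem 4.1

Assume that $\mathsf C_{n,\varepsilon}+\mathsf S_\varepsilon<\infty$, and fix $\eta>0$.

*Step 1: The estimator.* Choose $\delta>0$ such that $(u+\delta)^s\le2u^s+\varepsilon^s$ for all $u\ge0$. Move each $X_i$ by at most $\delta$ to a fixed countable dense subset of $S$. Let $p^\circ$ be the resulting empirical law. For each of its countably many possible values, choose $r$ with
$$\sup_{q\in\mathcal Q_\varepsilon(p^\circ)}\mathrm{KL}(qK\|r)\le\mathsf S_\varepsilon+\eta.$$
We may take $r$ to be a density, since normalizing its absolutely continuous part only decreases these divergences.

By (C.1) and Lemma C.2, $\sup_{\Gamma_\varepsilon}F_r\le201\,\mathsf C_{n,\varepsilon}$. Let $\hat Q$ be the density that Lemma A.2 associates with $F_r$. For the true coupling $\gamma$,
$$\mathbb E\,\mathrm{KL}(P\|\hat Q)\le201\,\mathsf C_{n,\varepsilon}+\mathbb E\int G.\tag{C.2}$$
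We now bound the terms in Lemma C.3.

*Step 2: The anchor error.* Let $\tilde\kappa_i\le n$ be the normalized cost of $(X_i,\tilde X_i)$. The empirical law of the $\tilde X_i$ can be coupled with $p^\circ$ at normalized cost at most $c=1+\frac2n\sum_i\tilde\kappa_i$. Since $\mathbb E(\frac1n\sum_i\tilde\kappa_i)^2\le2$, we have $\mathbb Ec^2\le18$. Lemma C.1 gives
$$\mathbb E\,\mathrm{KL}(\tilde A\|r)\le216(\mathsf S_\varepsilon+\eta).$$

*Step 3: The Hellinger terms.* Let $\gamma'\in\Gamma_\varepsilon$ be the law of $(X_1,\tilde X_1)$, and put $\tilde P=P_{\gamma'}$. Both $P$ and $\tilde P$ arise from the ball around $p$. The triangle inequality therefore gives $H^2(P,\tilde P)\le4\mathsf S_\varepsilon$.

Let $\bar B$ be the average of $\ell\ge n/3$ of the $\tilde B_i$. Under $\gamma'$ we have $m=n$. By symmetry, Jensen's inequality and Lemma A.1(ii),
$$\mathbb E\,\mathrm{KL}(\bar B\|\tilde P)\le\mathbb E\int\tilde B_1\log\frac{\tilde B_1+(\ell-1)\tilde P}{\ell\tilde P}\le6\,\frac{n+1}\ell\,\Psi_n(\gamma')\le36\,\mathsf C_{n,\varepsilon}.$$
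Both Hellinger terms in Lemma C.3 are thus $\lesssim\mathsf C_{n,\varepsilon}+\mathsf S_\varepsilon$. Substitute these bounds into (C.2) and let $\eta\downarrow0$. ∎

### C.5 Proof of Proposition 4.2

For any density $Q$ and any $\beta>0$,
$$\mathsf C_n\le\sup_{x\in S}\ \mathbb E_{Y\sim K_x}\log\Big(1+\frac{\beta k_x(Y)}{nQ(Y)}\Big)+\frac1\beta.\tag{C.3}$$
To see this, apply $1+ab\le(1+a)(1+b)$ with $a=\beta k_X/(nQ)$ and $b=Q/(\beta P)$. Then use $\mathbb E\log(1+b)\le1/\beta$.

Take $Q=\mathcal N(0,I_d)$ and $\beta=1$. Under $K_x$, the log ratio $\log(k_x/Q)$ has law $\mathcal N(\|x\|^2/2,\|x\|^2)$. Hence $\mathsf C_n\le D/2+2$, and $\mathsf K_n\le D+4$. The bound on $\mathsf S_\varepsilon$ follows from convexity, with center $pK$.

Finally, let $X$ be uniform on $\{\pm D/\sqrt d\}^d$, and let $X'=(1+\varepsilon/D)X$. Then $\kappa=1$ and $m=n$. A binary-input Gaussian channel with signal-to-noise ratio $u$ has mutual information $u/2+o(u)$. So $I(X';Y)\to(D+\varepsilon)^2/2$ as $d\to\infty$. For large $d$,
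$$\mathsf C_{n,\varepsilon}\ge I(X';Y)-\log(n+1)\ge D\varepsilon-2.$$
Apply Theorem 4.1. ∎

## Appendix D. Proof of Theorem 5.1

For probability densities $B,P$, put $\psi(B,P)=\int B\log(1+\frac B{nP})$. Then
$$\mathbb E_{X\sim p}\psi(k_X,pK)=\Psi_n(p)+\log(1+1/n).$$
The function $\psi$ is convex in $P$. Also, $P'\le cP$ with $c\ge1$ implies $\psi(B,P)\le c\,\psi(B,P')$. Define
$$u=\sup_{x,\nu}\ w\,\mathbb E_{X\sim\nu}\psi\big(k_X,(1-w)k_x+w\,\nu K\big).$$
The atom at $x$ contributes at most $1/n$ to the corresponding average of $\psi$. Hence $u-1/n\le\mathsf U_{n,k}\le u+1/n$, and we may work with $u$.

**Upper bound.** Fix $S'\in\mathcal S_k$ and $\nu\in\mathcal P(S)$. Put $P=\nu K$ and $v=\nu(S\setminus S')$. We split $\mathbb E_\nu\psi(k_X,P)$ according to whether $X\in S'$.

On $S'$, keep only the contribution of $\nu|_{S'}$ to $P$. Then use $a\log(1+b/a)\le\log(1+b)$ with $a=1-v$. This part is at most $\mathsf C_n(S')+1/n$.

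For the remaining part, let $\nu'=(\nu|_{S\setminus S'}+w\nu)/(v+w)$. Then $(1-w)P+w\,\nu'K\le2P$. Since $P=\mathbb E_{x\sim\nu}k_x$, convexity gives
$$\psi(B,P)\le2\,\mathbb E_{x\sim\nu}\psi\big(B,(1-w)k_x+w\,\nu'K\big).$$
Because $\nu|_{S\setminus S'}\le(v+w)\nu'$, the remaining part is at most $2(1+v/w)u$. Therefore
$$\Psi_n(\nu)\le\mathsf C_n(S')+\frac1n+2\Big(1+\frac vw\Big)u.\tag{D.1}$$

Assume that the right side of Theorem 5.1 is finite. Let $\hat S=\Phi^{-1}(\operatorname{span}\{\Phi(X_1),\dots,\Phi(X_n)\})$, which belongs to $\mathcal S_k$ almost surely. Apply Lemma A.2 to the objective
$$F_A(\nu)-\frac{4u}w\,\nu(S\setminus\hat S).$$
By Lemma A.3 and (D.1), its supremum is at most $2\mathsf C_n(\hat S)+2/n+4u$.

Among $n+1$ vectors in a $k$-dimensional space, at most $k$ lie outside the span of the others. Exchangeability gives $\mathbb E\,p(S\setminus\hat S)\le\frac k{n+1}\le2w$. Since $\mathbb EF_A(p)\ge0$, we conclude that
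$$\mathsf K_n^{(k)}\le2\sup_{S'\in\mathcal S_k}\mathsf C_n(S')+12u+\frac2n .$$

**Lower bound.** Theorem 3.1 gives $\mathsf K_n^{(k)}\ge\mathsf C_n(S')/8$ for each $S'\in\mathcal S_k$.

Fix $x$ and $\nu$. Place mass $1/(2n)$ on each of $k-1$ independent draws $Z_j$ from $\nu$, and the remaining mass on $x$. This law has at most $k$ atoms, so it belongs to the class. Its mean output is $P'=(1-w')k_x+w'\,\nu K$, where $w'=\frac{k-1}{2n}$. Lemma B.1 gives
$$\mathsf K_n^{(k)}\ge\frac{k-1}2\,\mathbb E\int P'\,h(a-b),\qquad a=\frac{k_{Z_1}}{2nP'},\qquad b=\frac{\nu K}{2nP'}\le\frac1{k-1}.$$
By Lemma A.1(i) and the elementary bounds $\frac t2\log(1+t)\le h(t)\le\frac{t^2}2$ for $t\ge0$,
$$h(a-b)\ge\tfrac12\omega(a)-\omega(b)\ge\tfrac14a\log(1+a)-\tfrac12b^2.$$
We have $\int P'b^2\le\frac1{2n(k-1)}$. Also $P'\le2P$, where $P=(1-w)k_x+w\,\nu K$. Hence
$$\mathsf K_n^{(k)}\ge\frac{k-1}{64n}\,\mathbb E\psi(k_{Z_1},P)-\frac1{8n}.$$
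Since $k-1\ge nw$, taking the supremum yields $\mathsf K_n^{(k)}\ge u/64-1/(8n)$. ∎

## Appendix E. Proofs for Score Estimation and Discrete Diffusion

### E.1 Proof of Proposition 6.1

For any terminal law $\nu$, the chain rule gives
$$\mathrm{KL}(\mathbb P_{q_{t_0}}\|\nu\otimes\mathbb B)=\mathrm{KL}(q_T\|\nu)+\mathcal L_q(\mathbb B).$$
Given an estimator $\hat Q$, disintegrate $\mathbb P_{\hat Q}=\nu\otimes\mathbb B$ over the terminal state. By the Markov property, the left side equals $\mathrm{KL}(q_{t_0}\|\hat Q)$. This proves the first inequality.

Conversely, given estimators $\nu$ and $\mathbb B$, output the time-$t_0$ marginal of $\nu\otimes\mathbb B$. Data processing proves the second inequality. ∎

### E.2 Proof of Corollary 6.2

A product of capacity-achieving inputs gives $\mathsf C_n\ge dC-\log(n+1)$. The additive lower bound of Theorem 3.1 then gives $\mathsf K_n\ge(dC-\log n)_+-O(\log(d+1))$.

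For the upper bound, let $Q$ be the product of the capacity-achieving output laws. Under any $K_x$, the variable $\Sigma=\log(k_x/Q)$ is a sum of $d$ independent bounded variables, and $\mathbb E\Sigma\le dC$. Equation (C.3) with $\beta=1$ gives
$$\mathsf C_n\le\sup_x\mathbb E(\Sigma-\log n)_++2\le(dC-\log n)_++O(\sqrt d).$$
Now use $\mathsf K_n\le\mathsf C_n+\log2$.

If $\log n\ge d(C+\delta)$, take $\beta=e^{\delta d/2}$ in (C.3). For $0<\theta\le1$ we have $\log(1+t)\le t^\theta/\theta$. Hoeffding's lemma then gives
$$\mathsf C_n\le\theta^{-1}e^{-\theta\delta d/2+O(\theta^2d)}+e^{-\delta d/2}.$$
Choose $\theta$ small and use $\mathsf K_n\le2\mathsf C_n$. ∎

### E.3 Proof of Corollary 6.3

*Sample capacity.* Let $U$ be the set of kept positions. Then $e^{\imath}=1/p_U(X_U)$, where $p_U$ is the marginal of $p$ on $U$. Thus $\mathbb E[e^{\imath}\mid U]\le V^{|U|}$. Jensen's inequality gives the upper bound on $\mathsf C_n$, and the uniform law attains it.

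*Shift.* By Section 4.2, it suffices to show that $\mathsf S_\varepsilon\asymp\alpha\varepsilon\log(eVd/\varepsilon)$. Let $R$ resample each token uniformly with probability $\theta=\varepsilon/(2d)$. By convexity, for $q\in\mathcal Q_\varepsilon(p)$ and an optimal coupling,
$$\mathrm{KL}(qK\|pRK)\le\alpha\,\mathbb E\Big[d\log\frac1{1-\theta}+\rho(X,X')\log\frac V\theta\Big]\le\alpha\varepsilon\Big(1+\log\frac{2Vd}\varepsilon\Big).$$

For the lower bound, take $p=\delta_x$. Form $\ell=\lfloor\varepsilon\rfloor$ disjoint blocks of length $b=\lfloor d/\ell\rfloor$. In each block, independently choose one of the $N=1+b(V-1)$ words within distance one of $x$, uniformly at random. The resulting point mass $\delta_{X'}$ lies in $\mathcal Q_\varepsilon(p)$.

With probability at least $\alpha/2$, the output of a block displays a changed token, and this identifies the word. Hence
$$\mathsf S_\varepsilon\ge I(X';Y)\ge\frac{\alpha\ell}2\log N.$$
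The claim follows from $\ell\ge\varepsilon/2$ and $N\ge\max\{2,Vd/(4\varepsilon)\}$.

*Sparse laws.* If $|S'|\le k$, then $\mathbb E[e^{\imath}\mid U]\le\min\{k,V^{|U|}\}$. Therefore
$$\mathsf C_n(S')\le\frac1n\,\mathbb E\min\{k,V^J\}\lesssim\frac kn\,\mathbb E\log\Big(1+\frac{V^J}k\Big).$$
Dropping $k_x$ from the denominator in the definition of $u$ gives $u\le w\,\mathbb E\log(1+2V^J/k)$.

For the reverse bound, take $\nu$ uniform. Given a nonempty $U$, we have $X_U\ne x_U$ with probability at least $1/2$, and then $k_x(Y)=0$. Thus
$$u\ge\frac w2\,\mathbb E\Big[\mathbf 1\{J\ge1\}\log\Big(1+\frac{2V^J}k\Big)\Big].$$
Finally, $\frac kn\log(1+1/k)\asymp1/n$. So the event $J=0$ is absorbed by the additive term, and the claimed rate is itself $\gtrsim1/n$. Theorem 5.1 completes the proof. ∎
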